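# Complete ionization of the driven delta well: aperiodic drives and an exact criterion for periodic ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional delta well of time-dependent strength $a(t)$. For an arbitrary bounded drive, ionization can fail only if a limit of time translates of $a$ is positive and extends meromorphically to the plane. In particular, every nonconstant finite sum of sinusoids ionizes completely, whatever its amplitudes and frequencies, commensurate or not. For periodic square-integrable drives, we replace the known genericity condition by an explicit necessary and sufficient criterion. Every non-ionizing periodic drive is a strictly positive rational function of $e^{i\omega t}$ and has exactly one Floquet bound state. We construct such drives with any prescribed finite set of zeros for the profile of that state.

## 1. Introduction and results

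Consider

$$i\psi_t=-\psi_{xx}-2a(t)\delta(x)\psi,\qquad \psi(0)=\psi_0\in L^2(\mathbb R),\tag{1}$$

with a real *drive* $a$. We say that $a$ *ionizes completely* if

$$\lim_{t\to\infty}\int_{-L}^L|\psi(x,t)|^2dx=0\quad\text{for all }\psi_0\in L^2\text{ and }L>0.$$

For $a=1$ there is a bound state $u_b=e^{-|x|}$. Complete ionization implies that its survival probability $P(t)=|\langle u_b,\psi(t)\rangle|^2$ tends to zero. Inner products are antilinear in the first slot.

### Known results

Costin, Lebowitz and Rokhlenko [1] proved $P(t)\to0$ for $a=1+r\sin\omega t$, for all $r\neq0$ and $\omega>0$. A full expansion for this drive, including the $t^{-3}$ decay of $P$, is in [3].

The most general result I know is due to Costin, Costin, Lebowitz and Rokhlenko [2]. It gives complete ionization for bounded periodic $a=1+\sum_{n\ne0}C_ne^{in\omega t}$ under the sufficient condition

$$(1,0,0,\dots)\in\overline{\operatorname{span}}\{(C_n,C_{n+1},\dots):n\ge1\}\subset\ell^2.\tag{g}$$

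This covers periodic trigonometric polynomials. The same paper shows that ionization fails for certain affine functions of a Poisson kernel. The three-dimensional analogue is proved in [4], under the corresponding genericity condition and with summable Fourier coefficients.

For nonperiodic forcing, the ionization theorems I know concern small perturbations satisfying a Fermi golden rule condition [5], or Markovian random ones [6].

### Arbitrary bounded drives

A *limit drive* of $a\in L^\infty(0,\infty)$ is a weak-* limit in $L^\infty(\mathbb R)$ of translates $a(\cdot+t_k)$ with $t_k\to\infty$.

**Theorem 1.** Suppose that $a\in L^\infty(0,\infty)$ does not ionize completely. Then some limit drive agrees almost everywhere with a function $b$ such that:

1. $b$ is meromorphic on $\mathbb C$, and is finite and strictly positive on $\mathbb R$;
2. $b$ is either constant or has a pole.

**Corollary 2.** A bounded drive ionizes completely in each of these cases.

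- (a) $a(t)=a_0+\sum_{j=1}^m r_j\sin(\omega_jt+\phi_j)+o(1)$, with $m\geq1$, any $r_j\ne0$, and any distinct $\omega_j>0$.
- (b) $a$ is a step function with finitely many values, and the lengths of its maximal intervals of constancy lie in a fixed interval $[\ell,L]\subset(0,\infty)$.
- (c) For some $\ell,L>0$, every interval of length $L$ contains an interval of length $\ell$ on which $a\le0$.

Indeed, every limit drive is entire and nonconstant in (a), has a jump in (b), and is nonpositive on an interval in (c).

### Periodic drives

Let $a\in L^2_{\rm loc}$ have period $T=2\pi/\omega$, and put $z=e^{i\omega t}$. Call $a$ *exceptional* if both of the following hold.

- $a=R(z)$ almost everywhere, where $R$ is rational and regular at $0$, with Taylor series $\sum R_kz^k$ and $R_0\in[0,\infty)$.
- With $\mu=R_0^2$ and $\kappa_n=\sqrt{\mu+n\omega}$, the following sequence is bounded:

$$f_0=1,\qquad f_n=\frac1{\kappa_n-\kappa_0}\sum_{k=1}^nR_kf_{n-k}.\tag{2}$$

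An exceptional drive is *trapping* if $\mu>0$, and *threshold* if $\mu=0$. In both cases the $f_n$ turn out to decay exponentially. Set

$$f(z)=\sum_{n\ge0}f_nz^n,\qquad \Phi(x,t)=\sum_{n\ge0}f_ne^{i(\mu+n\omega)t}e^{-\kappa_n|x|}.$$

Let $S(t)=e^{it\partial_x^2}$. Let $\mathcal D$ be the space of absolutely continuous $\varphi$ with $e^{\varepsilon|x|}(|\varphi|+|\varphi'|)\in L^1$ for some $\varepsilon>0$. It contains $u_b$.

**Theorem 3.** A periodic drive $a\in L^2_{\rm loc}$ ionizes completely if and only if it is not trapping. More precisely:

- (a) For every $\psi_0\in L^2$ there is $\psi_+\in L^2$ such that
$$\|\psi(t)-c\,\Phi(t)-S(t)\psi_+\|_2\to0.$$
Here $c=\langle\Phi(0),\psi_0\rangle/\|\Phi(0)\|^2$ if $a$ is trapping. Otherwise the term $c\Phi$ is absent.
- (b) For $\varphi,\psi_0\in\mathcal D$ we have $\langle\varphi,\psi(t)-c\Phi(t)\rangle=O(t^{-3/2})$, except for threshold drives, where the bound is $O(t^{-1/2})$.
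- (c) If $a$ is trapping and $\psi_0=u_b$, then $P(t)\not\to0$ if and only if $\langle u_b,\Phi(0)\rangle\ne0$. This holds whenever the initial strength $R(1)$ is at most $3$.

**Theorem 4.**

- (a) Let $a$ be exceptional and nonconstant. Then $f$ is holomorphic near the closed unit disc, has no zeros on the circle, and has $N\ge1$ zeros inside. These zeros include the poles of $R$ in the disc, and
$$\sqrt\mu<\min a\le\frac1T\int_0^Ta\,dt\le\sqrt{\mu+N\omega}\le\max a.\tag{3}$$
- (b) Given $\omega>0$, $\mu\ge0$, and any points $z_1,\dots,z_N$ with $0<|z_j|<1$, there is an exceptional drive with this $\mu$ whose $f$ has exactly these zeros in the disc, counted with multiplicity.

Thus a nonconstant periodic drive ionizes completely if it is not rational in $z$, or if $\operatorname{ess\,inf}a\le0$, or if $\operatorname{ess\,sup}a\le\sqrt\omega$. The scaling $a\mapsto\lambda a(\lambda^2t)$ gives any drive in (b) mean $1$, as in [1, 2].

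**Comparison with (g).** Suppose that $h$ and $ah$ belong to the Hardy space $H^2$ of the disc and $h(0)\ne0$. Then $\sum_k\overline{C_{n+k}}h_k=0$ for all $n\ge1$, so (g) fails. Taking $h=f$ shows that Theorem 3 contains the ionization theorem of [2]. Taking $h=\exp\frac{z+1}{z-1}$ shows that (g) fails for
$$a=1+r\big(\cos\cot(\omega t/2)-e^{-1}\big),\qquad r\ne0.$$
This drive is not rational, so it ionizes completely by Theorem 3.

**Three dimensions.** For a point interaction of strength $\alpha(t)$ in $\mathbb R^3$, nonradial waves evolve freely. For radial waves, $u=|x|\psi$ solves the free equation on the half-line with $u'(0)=4\pi\alpha u(0)$. This is the even part of (1) with $a=-4\pi\alpha$. All our ionization criteria therefore also apply to the model of [4].

**Borrowed ideas.** The Fredholm reduction and the vanishing of open channels in §5 follow [1, 2]. Restricting the time spectrum of limit trajectories, as in §3, is an idea of Komech and Komech [7] for the Klein–Gordon equation. Lemma 5 is modelled on the local Dirichlet integral [8], and the zero counting is in the spirit of the Schur–Cohn argument. Standard Hardy space facts are in [9].

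## 2. The evolution

Let $S_t(x)=(4\pi it)^{-1/2}e^{ix^2/4t}$. The Hardy–Littlewood–Sobolev inequality and the $TT^*$ argument give the standard Strichartz bounds, uniformly in $x$:

$$\|(S(t)\varphi)(x)\|_{L^4_t}\le C\|\varphi\|_2,$$
$$\Big\|\int S_{-s}F(s)\,ds\Big\|_{L^2_x}+\Big\|\int_{s<t}S_{t-s}(x)F(s)\,ds\Big\|_{L^4_t}\le C\|F\|_{4/3}.\tag{4}$$

For $a\in L^2_{\rm loc}$, equation (1) means

$$\psi(t)=S(t)\psi_0+2i\int_0^tS_{t-s}F(s)\,ds,\qquad F=aq,\quad q=\psi(0,\cdot)\in L^4_{\rm loc}.\tag{5}$$

At $x=0$ this is a Volterra equation for $q$. By (4), a Neumann series solves it uniquely on intervals where $\|a\|_2$ is small, and hence globally. The propagator depends continuously, in operator norm, on $a\in L^2_{\rm loc}$. For step functions it is the usual unitary propagator, so it is always unitary.

The map $x\mapsto\psi(x,\cdot)$ is continuous into $L^4_{\rm loc}$. If $a$ is bounded or periodic, unitarity gives

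$$\sup_{x,j}\|\psi(x,\cdot)\|_{L^4(j,j+1)}\le C\|\psi_0\|_2.\tag{6}$$

For $\operatorname{Im}s<0$, write $\hat u(s)=\int_0^\infty e^{-ist}u(t)\,dt$, and take $k=\sqrt s$ in the fourth quadrant. Put $L_\varphi(k)=\int e^{-k|x|}\varphi(x)\,dx$. The transform of $2iS_t(x)$ is $e^{-k|x|}/k$, so (5) gives

$$\hat\psi=-i(s-\partial_x^2)^{-1}\psi_0+\frac{e^{-k|x|}}k\hat F,\qquad k\hat q-\hat F=-\frac i2L_{\psi_0}(k).\tag{7}$$

## 3. Proof of Theorem 1

### Step 1. A nonzero limit solution

Let $t_k\to\infty$. Pass to a subsequence along which $a(t_k+\cdot)$ converges weak-* to some $b$, $F(t_k+\cdot)$ converges weakly in $L^2_{\rm loc}$, and $\psi(t_k-j)$ converges weakly for each $j\in\mathbb N$.

For a bounded interval $I$, the map $\varphi\mapsto(S(\cdot)\varphi)(0)$ is compact from $L^2(\mathbb R)$ to $L^2(I)$. Indeed, the frequencies $|\xi|\le1$ give a bounded map into $C^1$, and by Plancherel the others give a bounded map into $H^{1/4}(\mathbb R)$. The Volterra operator with kernel $(t-s)^{-1/2}$ is also compact on $L^2(I)$.

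Apply (5) from the initial times $t_k-j$. It follows that $q(t_k+\cdot)$ converges strongly in $L^2_{\rm loc}$, and we can pass to the limit in the equation. Thus $\psi(t_k+t)\rightharpoonup\Psi(t)$ for all $t\in\mathbb R$, where $\Psi$ solves (1) on $\mathbb R$ with drive $b$. The odd part of $\psi$ evolves freely, so $\Psi$ is even.

Suppose that all such limits vanish. Then $\psi(t)\rightharpoonup0$ and $\|F\|_{L^2(t-1,t)}\to0$. In (5), the free term tends to zero in $L^2_{\rm loc}$, and the integral over $(t-1,t)$ tends to zero in $L^2$. The remaining integral is therefore bounded in $L^2$ and weakly null. By (6), its $x$-derivative is bounded by
$$C|x|\int_0^{t-1}(t-s)^{-3/2}|F(s)|\,ds\le C'|x|.$$
By Rellich's theorem it also tends to zero in $L^2_{\rm loc}$.

Hence, if ionization fails, some limit $\Psi$ is nonzero.

### Step 2. Analyticity in time

Put $h_t(E)=\int_0^te^{isE}F(s)\,ds$. The spatial Fourier transform of $S(-t)\psi(t)-\psi_0$ is $2ih_t(\xi^2)$. By unitarity,
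$$\sup_t\int_0^\infty|h_t(E)|^2E^{-1/2}dE<\infty.$$
Therefore
$$\hat F(-E-i\varepsilon)=\varepsilon\int_0^\infty e^{-\varepsilon t}h_t(E)\,dt$$
is bounded in $L^2_{\rm loc}(0,\infty)$ as $\varepsilon\downarrow0$.

For $\varphi\in C_c^\infty$, let $u(t)=\langle\varphi,\psi(t)-S(t)\psi_0\rangle$, extended by zero to $t<0$. By (7), $\hat u=k^{-1}L_{\bar\varphi}(k)\hat F$. So the distributional Fourier transform of $u$ is locally square integrable on $(-\infty,0)$. By the Riemann–Lebesgue lemma, the transforms of $u(t_k+\cdot)$ tend to zero there as distributions.

These translates converge pointwise and boundedly to $\langle\varphi,\Psi(\cdot)\rangle$. That function therefore has spectrum in $[0,\infty)$. Consequently the Poisson integral of $\Psi$ in time is a holomorphic $L^2$-valued function $\Psi(\tau)$ of $\tau=t+iy$, $y>0$. After normalization,

$$\|\Psi(t+iy)\|\le1=\|\Psi(t)\|.\tag{8}$$

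For the rest of this section, $q$ and $F=bq$ refer to $\Psi$, and also denote their Poisson integrals. These exist by (6). Convolving the equation with the Poisson kernel gives

$$i\Psi_\tau=-\Psi_{xx}-2F(\tau)\delta,\qquad \Psi(0,\tau)=q(\tau),\qquad \Psi_x(0+,\tau)=-F(\tau).\tag{9}$$

The first identity shows that $F$ is holomorphic, and then that $\Psi$ is holomorphic with values in $H^1(\mathbb R)$. So $q$ is holomorphic too.

### Step 3. Positivity and continuation

By (9),
$$\partial_y\|\Psi\|^2=2\|\Psi_x\|^2-4\operatorname{Re}(\bar qF).$$
Together with (8), this gives, at every Lebesgue point $t$ of $q$ and $F$,
$$\frac1Y\int_0^Y\|\Psi_x(t+iy)\|^2dy\le\frac2Y\int_0^Y\operatorname{Re}(\bar qF)(t+iy)\,dy.$$
Let $Y\downarrow0$ and use weak compactness in $H^1(\mathbb R)$. For almost every $t$, we find that $\Psi(t)\in H^1(\mathbb R)$, its value at $x=0$ is $q(t)$, and

$$\|\Psi_x(t)\|^2\le2b(t)|q(t)|^2.\tag{10}$$

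Since $|g(0)|^2\le\|g\|\|g'\|$, it follows that $\|\Psi_x(t)\|\le2\|b\|_\infty$. By $L^2$-continuity this bound holds for every $t$. The same trace inequality then shows that $q(t)=\Psi(0,t)$ is bounded and continuous.

By lower semicontinuity, $\|\Psi_x(t)\|^2\le2\|b\|_\infty|q(t)|^2$ for every $t$. As $\|\Psi(t)\|=1$, **$q$ has no real zeros**.

Now $q$ and $F$ are bounded and holomorphic in the upper half-plane, and $q$ is continuous up to the boundary. So $F/q$ is meromorphic there and bounded near each real point. Its boundary values $b$ are real. By Schwarz reflection, $b$ extends meromorphically to $\mathbb C$ without real poles. Inequality (10) now holds for every $t$, which gives $b>0$. This proves part 1.

### Step 4. An entire $b$ is constant

Let $M(y)=\sup_t|q(t+iy)|$. This function is positive and nonincreasing, and it is log-convex by the three lines theorem. Hence $M(y-1)\le CM(y)$ for $y\ge1$.

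For $Y>y>0$, the function $v(x,s)=\Psi(x,t+i(Y-s))$ is a bounded solution of the heat equation on $x>0$, $0<s\le Y-y$. Its initial $L^2$ norm is at most $1$, and its boundary values are bounded by $M(y)$. Therefore
$$|\Psi(x,t+iy)|\le M(y)+C(Y-y)^{-1/4}.$$
Letting $Y\to\infty$ gives $|\Psi(x,t+iy)|\le M(y)$.

For $y>1$ and $x>0$, Cauchy's estimate gives $|\Psi_{xx}|=|\Psi_\tau|\le M(y-1)$. Taylor's formula on $0\le x\le1$ and (9) yield

$$|F(t+iy)|\le3M(y-1)\le3CM(y).\tag{11}$$

For a nonzero bounded holomorphic $g$ on the half-plane, let $\nu(g)$ be the largest $\nu\geq0$ for which $e^{-i\nu\tau}g$ is bounded. By (11), $\nu(F)\ge\nu(q)$. So $b=F/q$ has mean type $\nu(q)-\nu(F)\le0$. By reflection, the same holds in the lower half-plane.

Krein's theorem [9, Ch. 6] states that an entire function which is a quotient of bounded holomorphic functions in both half-planes has exponential type equal to the larger of its two mean types. Thus an entire $b$ has exponential type zero. Since it is bounded on $\mathbb R$, it is constant by the Phragmén–Lindelöf principle. ∎

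## 4. The Floquet equation

From now on $a$ is a real $L^2$ function on the unit circle, which carries normalized measure. Let $X$ be the space with norm $\|g\|_X^2=\sum(1+|n|)^{1/2}|g_n|^2$, and put $X_+=X\cap H^2$. Since $X\subset L^4$, multiplication by $a$ maps $X$ to its dual $X'$ with norm at most $C\|a\|_2$. It is compact, by approximation with bounded functions.

For $\mu\ge0$, let $K$ multiply the $n$th Fourier coefficient by $\kappa_n=\sqrt{\mu+\omega\max(n,0)}$. A *profile* for $a$ is a pair $(\mu,f)$ with

$$f\in X_+,\qquad f_0=1,\qquad Kf=af.$$

For $n\ge1$, write $d_n=\kappa_n-\kappa_{n-1}>0$ and $f_{\ge n}=\sum_{j\ge n}f_jz^j$.

**Lemma 5.** If $f\in X_+$ and $Kf=af$, then almost everywhere

$$(a-\kappa_0)|f|^2=\sum_{n\ge1}d_n|f_{\ge n}|^2.\tag{12}$$

*Proof.* The series converges in $L^1$, because $\sum d_n\|f_{\ge n}\|^2=\sum(\kappa_j-\kappa_0)|f_j|^2$. For $l\ge0$, its $l$th Fourier coefficient is $\sum_j(\kappa_j-\kappa_0)f_{j+l}\bar f_j$. This is also the $l$th coefficient of $f\,\overline{(K-\kappa_0)f}$, which is the left side. Both sides are real, so they agree. ∎

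**Proposition 6.** A drive has a profile if and only if it is exceptional. The profile is then unique and given by (2), its coefficients decay exponentially, and Theorem 4(a) holds.

*Proof.* Let $(\mu,f)$ be a profile. On $X$ consider the Hermitian form
$$Q(g)=\sum_n\kappa_n|g_n|^2-\int a|g|^2.$$
Since $Kf=af$, we have $Q(g+cf)=Q(g)$ for every constant $c$. Since $\kappa_n$ is nondecreasing, $Q(zg)\ge Q(g)$.

For a polynomial $h=h(0)+zh_1$, these facts give $Q(fh)\ge Q(fh_1)$ and $Q(f\bar h)\le Q(f\bar h_1)$. By induction on the degree,

$$Q(f\bar h)\le0\le Q(fh).\tag{13}$$

If $h\in H^\infty$ and $h_m$ are its Fejér means, then $f\bar h_m\to f\bar h$ in $L^4$. Fatou's lemma shows that $f\bar h\in X$ and $Q(f\bar h)\le0$.

*The inner factor is finite.* Factor $f=IG$, with $I$ inner and $G$ outer, and put $J=zI$. The kernels
$$e_w=\frac{1-\overline{J(w)}J}{1-\bar wz},\qquad |w|<1,$$
span a dense subspace of $H^2\ominus JH^2$. On the circle,
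$$h_w:=I\bar e_w=\frac{J-J(w)}{z-w}\in H^\infty,\qquad f\bar h_w=Ge_w\in H^2.$$
So $Q\le0$ on the subspace $\mathcal E=G\operatorname{span}\{e_w\}$ of $X_+$.

On the other hand, $a:X\to X'$ is compact. Hence there is $m$ such that $Q(g)>0$ for all nonzero $g\in z^mX_+$. Thus $\dim\mathcal E\le m$.

The space $H^2\ominus JH^2$ is finite-dimensional only when $J$ is a finite Blaschke product, and its dimension is then $\deg J$. We may therefore write

$$I=B=p/p^*,\qquad p=\prod_{j=1}^N(z-z_j),\qquad p^*=\prod_{j=1}^N(1-\bar z_jz),\tag{14}$$

with $0<|z_j|<1$. Moreover $\dim\mathcal E=N+1$.

*Rationality and uniqueness.* The function $Kf=af$ lies in the Hardy space $H^{4/3}$. Its quotient by the outer function $G$ lies in the Smirnov class and has boundary values $aB\in L^2$. By Smirnov's theorem, $aB\in H^2$. Hence $pa\in H^2$.

It follows that the real function $|p|^2a$ has no Fourier modes below $-N$. It is therefore a trigonometric polynomial of degree at most $N$. Thus $a=R(z)$ with $R$ rational and $pR$ holomorphic on the closed disc. If $N=0$, then $a$ is constant.

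The identity $pKf=(pR)f$ extends into the disc, and $p(0)\ne0$. Comparing Taylor coefficients in $Kf=Rf$ gives $R_0=\kappa_0$ and (2). So $a$ is exceptional, and it determines $(\mu,f)$.

*The converse.* If $a$ is exceptional, then $Kf=Rf$ in the disc. As $a\in L^2$, $R$ has no poles on the circle. Since $(f_n)$ is bounded, we may take distributional boundary values and obtain $Kf=af$. Here $a$ is smooth and $\kappa_n\sim\sqrt{\omega n}$, so each use of this equation gains half a Sobolev derivative. Thus $f$ is smooth, and $(\mu,f)$ is a profile.

*Exponential decay.* Choose $\gamma>1$ with $A=\sum_l|a_l|\gamma^{|l|}<\infty$, where $a_l$ are the Fourier coefficients of $a$. Put $g_n=\gamma^{\min(n,m)}|f_n|$. Young's inequality gives $\|(\kappa_ng_n)\|_{\ell^2}\le A\|g\|_{\ell^2}$. If $\kappa_{n_0}>2A$, it follows that $\|g\|_{\ell^2}\le2\gamma^{n_0}\|f\|_2$. Now let $m\to\infty$.

*The inequalities.* Identity (12) now holds at every point of the circle. Where its left side vanishes, all the tails $f_{\ge n}$ vanish, which forces $f\equiv1$ and $a\equiv\kappa_0$. So for nonconstant $a$, we have $f\neq0$ and $a>\kappa_0$ on the circle.

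Apply (13) to the Taylor polynomials of $1/G$ and pass to the limit. This gives $Q(B)\ge0$. Since $\sum|B_n|^2=1$ and $\sum n|B_n|^2=N$,

$$\int a\le\sum\kappa_n|B_n|^2\le\Big(\sum\kappa_n^2|B_n|^2\Big)^{1/2}=\kappa_N.\tag{15}$$

Finally, $\mathcal E$ contains a nonzero $g$ with $g_0=\dots=g_{N-1}=0$. For this $g$, the inequality $Q(g)\le0$ gives $\kappa_N\le\max a$. ∎

## 5. Proof of Theorem 3

If $a$ is trapping, then $\Phi(0)\in\mathcal D$. Termwise differentiation and $Kf=af$ show that $\Phi$ solves (1).

For exceptional $a$, put
$$\mathcal D_0=\Big\{\psi_0\in\mathcal D:\int\overline{\Phi(x,0)}\psi_0(x)\,dx=0\Big\}.$$
Otherwise put $\mathcal D_0=\mathcal D$. In the trapping case $\mathcal D_0$ is dense in $\Phi(0)^\perp$. In the other cases it is dense in $L^2$. For threshold drives this is because $\Phi(x,0)\to1$ as $|x|\to\infty$, so the defining functional is unbounded in the $L^2$ norm.

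### The Fredholm equation

Let $\psi_0\in\mathcal D$. For $\operatorname{Im}\sigma<0$ and $0\le t<T$, define
$$Zu(\sigma)(t)=\sum_{j\ge0}e^{-i\sigma(t+jT)}u(t+jT).$$
Its Fourier coefficients are $T^{-1}\hat u(\sigma+n\omega)$, and $Z(aq)=aZq$. Let $\Lambda_\sigma$ be the Fourier multiplier $k_n(\sigma)=\sqrt{\sigma+n\omega}$, $n\in\mathbb Z$. By (7),

$$(\Lambda_\sigma-a)Zq=\beta(\sigma),\qquad \beta_n=-\frac i{2T}L_{\psi_0}(k_n(\sigma)).\tag{16}$$

For $\varphi\in\mathcal D$, integration by parts shows that $L_\varphi$ is holomorphic in a half-plane $\operatorname{Re}k>-\varepsilon$, where

$$|L_\varphi(k)|\le C/(1+|k|).\tag{17}$$

Thus $\beta\in X'$. Also $Zq\in L^4$ by (6), so $aZq\in L^{4/3}\subset X'$. Hence (16) gives $Zq\in X$.

Near a real point $\sigma_0$, use the variable $w=\sigma-\sigma_0$ if $\sigma_0\notin\omega\mathbb Z$, and $w=\sqrt{\sigma-\sigma_0}$ otherwise. Both $\beta$ and $\Lambda_\sigma-a:X\to X'$ extend holomorphically in $w$ near $0$. These operators are Fredholm of index zero, and

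$$\operatorname{Im}\langle g,(\Lambda_\sigma-a)g\rangle=\sum_n\operatorname{Im}k_n(\sigma)\,|g_n|^2.\tag{18}$$

They are therefore invertible for $\operatorname{Im}\sigma<0$. By the analytic Fredholm theorem, $Zq$ is meromorphic in $w$. The leading coefficient of a pole at $w=0$ lies in $\ker(\Lambda_{\sigma_0}-a)$.

Let $g\ne0$ lie in this kernel. By (18), $g_n=0$ whenever $\sigma_0+n\omega<0$. If $g_l$ is the first nonzero coefficient, then $(\sigma_0+l\omega,\ z^{-l}g/g_l)$ is a profile. By Proposition 6, a pole can occur only if $a$ is exceptional and $\sigma_0\equiv\mu\pmod\omega$. Since $e^{i\sigma t}Zq$ is $\omega$-periodic in $\sigma$, it suffices to consider $\sigma_0=\mu$. There the kernel is $\mathbb Cf$.

### The possible pole

Suppose $Zq=w^{-m}(\alpha f+O(w))$, with $m\ge1$ and $\alpha\ne0$. Pairing (16) with $f$ gives

$$\sum_{n\ge0}(k_n(\sigma)-\kappa_n)\bar f_n(Zq)_n=-\frac i{2T}\sum_{n\ge0}\bar f_nL_{\psi_0}(k_n(\sigma)).\tag{19}$$

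At $\sigma=\mu$, the sum on the right equals $\int\overline{\Phi(x,0)}\psi_0\,dx$.

- If $\mu>0$, the left side is
$$(\sigma-\mu)w^{-m}\Big(\alpha\sum_n\frac{|f_n|^2}{2\kappa_n}+O(w)\Big).$$
The right side is holomorphic in $\sigma$, so it is $O(\sigma-\mu)$ for $\psi_0\in\mathcal D_0$. Such data therefore produce no pole.
- If $\mu=0$, the left side is $w^{1-m}(\alpha+O(w))$. The right side is $O(1)$, and is $O(w)$ for $\psi_0\in\mathcal D_0$. So the pole is at most simple, and is absent for data in $\mathcal D_0$.

### Decay and scattering

Let $\psi_0\in\mathcal D_0$ and $\zeta=e^{-i\sigma T}$. We have shown that the $L^4(0,T)$-valued series
$$e^{i\sigma t}Zq=\sum_{j\ge0}\zeta^jq(\cdot+jT)$$
continues holomorphically across $|\zeta|=1$, except at $\zeta=1$. There it is a convergent power series in $(1-\zeta)^{1/2}$.

Subtract the terms in $(1-\zeta)^{1/2}$ and $(1-\zeta)^{3/2}$. The remainder is $C^2$ on the circle, so its coefficients are $O(j^{-2})$. The binomial series then gives

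$$\|q\|_{L^4(jT,(j+1)T)}=O(j^{-3/2}).\tag{20}$$

For threshold drives and general $\psi_0\in\mathcal D$, there may also be a term in $(1-\zeta)^{-1/2}$. The bound is then $O(j^{-1/2})$.

By (20), $F=aq\in L^{4/3}(0,\infty)$ for data in $\mathcal D_0$. So $S(-t)\psi(t)$ converges in $L^2$, by (4) and (5). By unitarity, the data with this property form a closed subspace. This proves (a). The ionization criterion follows, because free waves decay locally and $|\Phi|$ is periodic in time.

For (b), let $S_D$ be the free evolution with a Dirichlet condition at $0$. Its kernel satisfies
$$|S_t(x-y)-S_t(|x|+|y|)|\le C|x||y|t^{-3/2},$$
so $\langle\varphi,S_D(t)\psi_0\rangle=O(t^{-3/2})$. Put $u=\langle\varphi,\psi-S_D\psi_0\rangle$. By (7), $\hat u=L_{\bar\varphi}(k)\hat q$, and hence
$$(Zu)_n=L_{\bar\varphi}(k_n)(Zq)_n.$$
By (17) and Cauchy–Schwarz, this multiplier maps $X$ into absolutely convergent Fourier series, holomorphically in $w$. The argument for (20) therefore applies to $u$, with $L^\infty$ in place of $L^4$. In the trapping case we apply it to $\psi_0-c\Phi(0)\in\mathcal D_0$. This proves (b).

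### The survival probability

The first assertion of (c) follows from (a), by looking at the times $jT$. For the second, put $\ell_n=(1+\kappa_n)^{-1}$. Summation by parts gives
$$\tfrac12\langle u_b,\Phi(0)\rangle=\ell_0f(1)-\sum_{n\ge1}(\ell_{n-1}-\ell_n)f_{\ge n}(1).$$
We have $(\ell_{n-1}-\ell_n)^2\le d_n\int_{\kappa_{n-1}}^{\kappa_n}(1+x)^{-4}dx$. By Cauchy–Schwarz and (12), the sum has modulus at most
$$\ell_0|f(1)|\left(\frac{R(1)-\kappa_0}{3(1+\kappa_0)}\right)^{1/2}.$$
Since $f(1)\neq0$ and $\kappa_0>0$, this is less than $\ell_0|f(1)|$ when $R(1)\le3$. ∎

## 6. Proof of Theorem 4(b)

We use Brouwer degree. For $0\le\lambda\le1$, define $p,p^*,B$ by (14), with zeros $\lambda z_j$. Let $V$ be the space of real trigonometric polynomials of mean zero and degree at most $N$. It has real dimension $2N$.

**A constrained ground state.** For $v\in V$, consider the form
$$\langle g,Kg\rangle-\int v|p|^{-2}|g|^2,\qquad g\in BX_+.$$
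It is closed and bounded below in $BH^2$, and its domain is compactly embedded. Let $E$ be its lowest eigenvalue, and put $a=E+v|p|^{-2}$. With this $a$, the form $Q$ is nonnegative on $BX_+$. Its null vectors there are the ground states.

Let $f=BG$ be a ground state, and suppose $G(w)=0$ for some $|w|<1$. Then $g=f/(z-w)$ lies in $BX_+$, and $zg=f+wg$. Since $\kappa_n$ is strictly increasing for $n\ge0$,
$$0\le Q(g)<Q(zg)=|w|^2Q(g),$$
which is impossible. So $G$ has no zeros in the disc.

In particular, $G(0)\ne0$ for every ground state, so the eigenvalue is simple. Normalize by $\|G\|_2=1$ and $G(0)>0$. As a form in $G\in X_+$, our form depends norm-continuously on $(\lambda,v)$. Hence $E$ and $G\in X_+$ are continuous in $(\lambda,v)$.

**The residual.** On the circle, $aB=EB+z^Nv/(p^*)^2$. This function is holomorphic near the closed disc, so $r=Kf-af$ has no negative modes. The ground state equation says that $r$ annihilates $BX_+$. Equivalently, $\bar Br$ has only negative modes. Therefore
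$$\rho(\lambda,v):=p^*r=p\bar Br$$
is a polynomial of degree less than $N$. This defines a continuous map $\rho:[0,1]\times V\to\mathbb C^N$, which vanishes exactly when $Kf=af$.

**Its zeros are bounded.** If $\rho=0$, then $a\ge0$ by Lemma 5. Also $Q(B)\ge0$, so (15) gives $\|a\|_1\le\kappa_N$. Thus $a|p|^2=v+E|p|^2$ is bounded in $L^1$, uniformly in $\lambda$. Since $v$ has mean zero and $\int|p|^2\ge1$, taking means bounds $E$. It follows that $v$ is bounded.

**The degree at $\lambda=0$.** Here $B=z^N$, and $\rho$ is the part of $-z^Nv\,G$ of degree less than $N$. If $v$ has degree $m\ge1$, the coefficient of $z^{N-m}$ is $-v_{-m}G(0)\ne0$. So $v=0$ is the only zero.

At $v=0$ we have $G=1$. By continuity of $G$,
$$\rho(0,v)=-\sum_{j=1}^Nv_{-j}z^{N-j}+o(\|v\|).$$
The linear part is a real isomorphism $V\to\mathbb C^N$, so the degree is $\pm1$.

By homotopy invariance on a large ball, $\rho(1,\cdot)$ has a zero. The corresponding $f$ solves $Kf=af$, and its zeros in the disc are exactly $z_1,\dots,z_N$. Since $f(0)\ne0$, the pair $(\mu,f/f(0))$ is a profile. By Proposition 6, $a$ is exceptional. ∎

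By uniqueness of the profile, different choices of $\mu$ and of the zero set give different drives. We do not claim that these data determine the drive uniquely.
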